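\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=2.6cm]{geometry}
\allowdisplaybreaks
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}{Example}[section]
\def\d{\mathrm{d}}\def\e{\mathrm{e}}\def\E{\mathbf{E}}\def\P{\mathbf{P}}
\def\eps{\varepsilon}\def\mcr{\mathscr}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\noindent{\Large\bf The optimal continuity condition for branching}

\smallskip
\noindent{\Large\bf processes with dependent immigration}

\bigskip

{\narrower

\noindent\textit{Abstract:} A continuous-state branching process with dependent immigration can be described by a stochastic integral equation driven by Poisson random measures on a path space. Li (2019) solved the equation when the immigration rates have a concave modulus of continuity satisfying Osgood's condition. For every branching mechanism with finite mean, we give a necessary and sufficient condition on the modulus for existence and pathwise uniqueness. Osgood's condition is optimal for mechanisms of bounded variation. For all others it is replaced by an integral test of Feller's type. Under Grey's condition there is an explicit critical modulus with an exact constant. Its order is $x^{2-\alpha}$ for $\alpha$-stable branching and $1/\log(1/x)$ when there is a diffusion part. For Feller's branching diffusion we also find a continuous rate, bounded away from zero and infinity, for which the equation has no solution, although the corresponding It\^o equation has a pathwise unique one.

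\bigskip
\noindent\textit{Key words:} continuous-state branching process; dependent immigration; pathwise uniqueness; modulus of continuity; integral test; strong solution.

\smallskip
\noindent\textit{MSC (2020) Subject Classification:} 60J80, 60H20, 60H10

\par}

\section{Introduction}

Continuous-state branching processes (CB-processes) go back to Feller (1951) and Lamperti (1967), and their versions with immigration to Kawazu and Watanabe (1971). A process with immigration can be assembled by adding up the paths of the immigrating families, which are the atoms of Poisson random measures; see Pitman and Yor (1982) and Li (2011). When the immigration rates depend on the current population, this sum becomes a stochastic integral equation. Such equations were solved for Lipschitz rates by Dawson and Li (2003), Fu and Li (2004) and Li (2011). Li (2019) proved existence and pathwise uniqueness, for every branching mechanism with finite mean, when the rates have a concave modulus of continuity $r$ such that
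\begin{equation}\label{osgood}
\int_{0+}\frac{\d x}{r(x)}=\infty .
\end{equation}
To our knowledge this is the weakest condition available so far. It is Osgood's condition for ordinary differential equations, so it takes no advantage of the branching noise. It excludes every modulus $x^\theta$ with $\theta<1$.

This paper determines exactly which moduli can replace \eqref{osgood}. The usual one-dimensional arguments for regularization by noise do not apply. The families counted only by the first of two solutions fluctuate independently of those counted only by the second, so the noise in the difference does not vanish where the solutions meet. We show instead that the whole problem reduces to one question: can a CB-process with the additional drift $r$ leave zero? We then answer that question for all $r$ and all mechanisms.

Parts of the latter question have been studied before. For diffusions it is answered by the test of Feller (1952). For the mechanism $\lambda^\alpha$ and the drift $\kappa x^{2-\alpha}$, Berestycki et al.\ (2015) showed that a solution spending zero time at the origin exists precisely when $\kappa>1/\Gamma(2-\alpha)$. Foucart and Rebotier (2026) treated drifts of L\'evy--Khintchine form and mechanisms without diffusion part. They constructed an extension at zero by adding a vanishing immigration, as we also do. Using Laplace duality and Lyapunov functions, they showed that zero is absorbing when a certain lower limit exceeds one, and non-absorbing when the corresponding upper limit is less than one. These works concern drifts that are smooth away from zero, and they do not consider the equation on path space. We now describe our results precisely.

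Fix $b\in\mathbb R$, $c\ge0$ and a measure $m$ on $(0,\infty)$ with $\int(z\wedge z^2)m(\d z)<\infty$. The \textit{branching mechanism} is
\[
\phi(\lambda)=b\lambda+c\lambda^2+\int_0^\infty(\e^{-\lambda z}-1+\lambda z)m(\d z),\qquad\lambda\ge0 .
\]
It has \textit{bounded variation} if $\phi'(\infty)<\infty$. It satisfies the condition of Grey (1974) if it is eventually positive and $\int^\infty\d\lambda/\phi(\lambda)<\infty$. The CB-process has the transition semigroup given by $\int\e^{-\lambda y}Q_t(x,\d y)=\e^{-xv_t(\lambda)}$, where $\partial_tv_t=-\phi(v_t)$ and $v_0(\lambda)=\lambda$. One has
\[
v_t(\lambda)=h_t\lambda+\int_0^\infty(1-\e^{-\lambda z})l_t(\d z),
\]
where $h_t=\e^{-\phi'(\infty)t}$ for $t>0$. The generator is
\[
L_0f(x)=cxf''(x)-bxf'(x)+x\int_0^\infty[f(x+z)-f(x)-zf'(x)]m(\d z).
\]

We use the setting of Li (2019). Let $W$ be the space of nonnegative c\`adl\`ag paths, with natural filtration $(\mcr W_t)$. Let $\mathbf Q_z$ be the law of the CB-process started from $z$. Let $\mathbf N_0$ be the canonical Kuznetsov measure, under which the coordinate process has one-dimensional distributions $(l_t)_{t>0}$ on $(0,\infty)$ and moves according to $(Q_t)$. Let $\nu$ be a measure on $(0,\infty)$ with $\int(1\wedge z)\nu(\d z)<\infty$. We take three independent objects: a CB-process $(X_t,\mcr F_t)$ with $\E X_0<\infty$, and Poisson random measures $N_0$ and $N_1$ with intensities $\d s\,\d u\,\mathbf N_0(\d w)$ and $\d s\,\nu(\d z)\,\d u\,\mathbf Q_z(\d w)$. The filtration $(\mcr G_t)$ is the usual augmentation of the one generated by $\mcr F_t$ and the variables $N_i((0,s]\times B\times A)$. Here $s\le t$, $B$ is Borel, and $A\in\mcr W_{t-s}$ does not contain the zero path, so that no family is observed before its birth. For nonnegative Borel functions $\beta$ and $q$, the equation is
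\begin{align}\label{main}
Y_t=X_t&+\int_0^th_{t-s}\beta(Y_{s-})\d s+\int_0^t\!\int_0^{\beta(Y_{s-})}\!\!\int_Ww(t-s)N_0(\d s,\d u,\d w)\nonumber\\
&+\int_0^t\!\int_0^\infty\!\int_0^{q(Y_{s-},z)}\!\!\int_Ww(t-s)N_1(\d s,\d z,\d u,\d w).
\end{align}
A \textit{solution} is a nonnegative c\`adl\`ag $(\mcr G_t)$-adapted process for which \eqref{main} holds a.s.\ for each $t$. The associated generator is
\[
Lf(x)=L_0f(x)+\beta(x)f'(x)+\int_0^\infty[f(x+z)-f(x)]q(x,z)\nu(\d z).
\]

A \textit{modulus} is a continuous, nondecreasing, concave function $r$ on $[0,\infty)$ that vanishes exactly at $0$. Consider the conditions:
\begin{itemize}
\item[(1.A)] $\beta(0)+\int_0^\infty q(0,z)z\nu(\d z)<\infty$;
\item[(1.B)] $|\beta(x)-\beta(y)|+\int_0^\infty|q(x,z)-q(y,z)|z\nu(\d z)\le r(|x-y|)$ for all $x,y\ge0$.
\end{itemize}
Together they imply the linear growth condition of Li (2019). We call $r$ \textit{admissible} for $\phi$ if \eqref{main} has a pathwise unique solution for all $X$, $\nu$, $\beta$ and $q$ satisfying (1.A) and (1.B). Thus Li's theorem says that \eqref{osgood} implies admissibility.

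To state the criterion, put $\bar m(z)=m(z,\infty)$ and
\[
\Phi(\lambda)=\frac{\phi(\lambda)}\lambda+1-b=1+c\lambda+\int_0^\infty(1-\e^{-\lambda z})\bar m(z)\d z .
\]
Then $1/\Phi$ is the Laplace transform of a probability measure $U$ on $[0,\infty)$. We write $UG(x)=\int G(x+z)U(\d z)$ and define $R$ by
\begin{equation}\label{R}
\frac1{R(x)}=\int_{[0,\infty)}\frac{U(\d z)}{x+z}=\int_0^\infty\frac{\e^{-\lambda x}}{\Phi(\lambda)}\d\lambda,\qquad x>0 .
\end{equation}
Given a modulus $r$, let $V(x)=(r(x)\wedge1)/x$ and $KG=U(VG)$. If $\phi'(\infty)=\infty$, the series
\begin{equation}\label{series}
p_0=\sum_{n\ge0}K^n1,\qquad p_1=\sum_{n\ge0}K^n(1/R)
\end{equation}
converge on $(0,\infty)$. In that case we set
\begin{equation}\label{J}
\gamma=\sup_{x>0}\frac{p_1(x)}{p_0(x)},\qquad J(\phi,r)=\int_0^1[\gamma p_0(x)-p_1(x)]\d x,
\end{equation}
with $J(\phi,r)=\infty$ if $\gamma=\infty$.

Our main result, Theorem~\ref{t:main}, states that \textit{$r$ is admissible for $\phi$ if and only if}
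\begin{itemize}
\item[(1.C)] \textit{either $\phi'(\infty)<\infty$ and \eqref{osgood} holds, or $\phi'(\infty)=\infty$ and $J(\phi,r)=\infty$.}
\end{itemize}
In most cases it suffices to compare $r$ with $R$. By Theorem~\ref{t:critical}, $R$ is always an admissible modulus. Under Grey's condition $R$ violates \eqref{osgood}, and \textit{$\kappa R$ is admissible if and only if $\kappa\le1$}.

\begin{example}\label{e:diffusion}
If $c>0$, then $R(x)\sim c/\log(1/x)$ as $x\to0$. Hence every H\"older modulus, and indeed every Dini modulus, is admissible. If also $m=0$, then (1.C) becomes
\begin{equation}\label{feller}
\int_{0+}\exp\Big\{-\int_x^1\frac{r(y)}{cy}\d y\Big\}\frac{\d x}x=\infty .
\end{equation}
\end{example}

\begin{example}\label{e:stable}
Let $\phi(\lambda)=b\lambda+\sigma\lambda^\alpha$ with $\sigma>0$ and $1<\alpha<2$. For $\kappa>0$ and $0<\theta\le1$, the modulus $\kappa x^\theta$ is admissible if and only if either $\theta>2-\alpha$, or $\theta=2-\alpha$ and $\kappa\le\sigma/\Gamma(2-\alpha)$. The constant is the one found by Berestycki et al.\ (2015).
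\end{example}

The necessity of (1.C) is shown with a rate that vanishes at zero. One might therefore hope that continuity alone suffices for rates bounded away from zero, as Zvonkin's (1974) theorem suggests. The next example shows that it does not.

\begin{example}\label{e:none}
Let $\phi(\lambda)=\lambda^2$, $q=0$, $X_0=1$ and, for $\kappa>0$,
\begin{equation}\label{weier}
\beta(x)=1+\kappa\sum_{k\ge1}2^{-k}\big(1+\sin(\lambda_kx)\big),\qquad\lambda_k=2^{2^k}.
\end{equation}
The equation $\d y=\sqrt{2y}\,\d B+\beta(y)\d t$, $y(0)=1$, has a pathwise unique strong solution for every $\kappa$. Indeed, $2y$ dominates a two-dimensional squared Bessel process, so it stays away from zero and Zvonkin's theorem applies locally. In contrast, Theorem~\ref{t:none} shows that \eqref{main} has a pathwise unique solution if $\kappa\le1/6$ and \textit{no solution} if $\kappa>64$.
\end{example}

Section~2 recalls what we need from Li (2019). In Section~3 we show that the drift $r$ is extremal among all immigration rates bounded by $r$. Section~4 reduces admissibility to the behavior of that drift at zero, and Section~5 proves the integral test. Example~\ref{e:none} is treated in Section~6.

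\section{Immigration processes}

In this section we fix the notation and collect some preliminary facts. Primes denote derivatives in the space variable, $\|\cdot\|$ is the supremum norm, and $C$ is a constant that may change from line to line. Let $\mcr K$ be the set of nonnegative, nondecreasing, concave functions $F\in C^2[0,\infty)$ with bounded $F'$ and $F''$. For such functions,
\begin{equation}\label{concave}
0\le xF'(x)\le F(x),\qquad F(x+z)-F(x)\le zF'(x).
\end{equation}

By \textit{rates} we mean nonnegative predictable processes $\rho(s)$ and $g(s,z)$ whose \textit{mean rate} $\bar\rho(s)=\rho(s)+\int g(s,z)z\nu(\d z)$ satisfies $\E\int_0^t\bar\rho(s)\d s<\infty$ for all $t$. Let $I_t[\rho,g]$ be the sum of the three integrals in \eqref{main} with $\rho(s)$ and $g(s,z)$ in place of $\beta(Y_{s-})$ and $q(Y_{s-},z)$. Write $I[\rho]=I[\rho,0]$. The following results are from Li (2019).
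\begin{itemize}
\item[(2.A)] (Proposition 4.2 and Theorem 4.3.) The process $Y=X+I[\rho,g]$ has a c\`adl\`ag modification, and
\begin{equation}\label{mean}
\E Y_t=\e^{-bt}\E X_0+\int_0^t\e^{-b(t-s)}\E\bar\rho(s)\d s .
\end{equation}
It is a special semimartingale with drift $\bar\rho(s)-bY_s$. Its continuous martingale part has bracket $2c\int_0^tY_s\d s$, and its jump measure has compensator $Y_{s-}\d s\,m(\d z)+g(s,z)\d s\,\nu(\d z)$.

\item[(2.B)] (Proofs of Lemma 4.5 and Proposition 4.6.) If $\rho_1\le\rho_2$ and $g_1\le g_2$, then $I[\rho_2,g_2]-I[\rho_1,g_1]$ has the properties in (2.A) with $X=0$ and rates $(\rho_2-\rho_1,g_2-g_1)$. We call it an \textit{immigration process} with these rates.

\item[(2.C)] (Propositions 5.1 and 5.2, Theorems 5.4 and 5.5.) Under linear growth, every solution of \eqref{main} has a locally bounded mean. If (1.A), (1.B) and \eqref{osgood} hold, there is a pathwise unique solution, and it is a $(\mcr G_t)$-Markov process with generator $L$. If $q=0$ and $\beta_1\le\beta_2$ are nondecreasing and Lipschitz, the corresponding solutions satisfy $Y^1\le Y^2$.
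\end{itemize}
Let $f(s,x)$ be of class $C^{1,2}$, with $f'$ and $f''$ bounded and $|\partial_sf|\le C(1+x)$. For the processes in (2.A) and (2.B), It\^o's formula gives
\begin{align}\label{dynkin}
\E f(t,Y_t)=\E f(0,Y_0)&+\E\int_0^t\big(\partial_sf+L_0f+\rho(s)f'\big)(s,Y_s)\d s\nonumber\\
&+\E\int_0^t\d s\int_0^\infty[f(s,Y_s+z)-f(s,Y_s)]g(s,z)\nu(\d z).
\end{align}
The local martingale is a true martingale because $f'$ is bounded and the first moments are finite.

\begin{lemma}\label{l:zero}
For each constant $\eps>0$, almost surely $I_s[\eps]>0$ for a.e.\ $s$.
\end{lemma}

\begin{proof}
Apply \eqref{dynkin} to $f(x)=(1-\e^{-\lambda x})/\lambda$ with $\lambda\ge1$. Then $0\le f\le1/\lambda$ and $|L_0f(x)|=x\e^{-\lambda x}|\phi(\lambda)|/\lambda\le C\lambda x\e^{-\lambda x}$. As $\lambda\to\infty$, we have $L_0f\to0$ and $f'\to1_{\{0\}}$ boundedly. Hence $\eps\int_0^t\P(I_s[\eps]=0)\d s=0$.
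\end{proof}

It is convenient to normalize the linear coefficient. Let $\phi_*(\lambda)=\lambda\Phi(\lambda)$, which is $\phi$ with $b$ replaced by $1$, and let $L_*$ be the corresponding generator. Then
\begin{equation}\label{factor}
L_0F=L_*F+(1-b)xF',\qquad L_*F=x\,A(F'),
\end{equation}
where
\[
AG(x)=cG'(x)-G(x)+\int_0^\infty[G(x+z)-G(x)]\bar m(z)\d z .
\]
The operator $A+1$ generates the subordinator with Laplace exponent $\Phi-1$, and $U$ is the resolvent of that subordinator at $1$. Therefore
\begin{equation}\label{resolvent}
UAG=AUG=-G,\qquad G\in C^1_b[0,\infty).
\end{equation}

\begin{lemma}\label{l:R}
With $R(0)=0$, the function $R$ is a modulus. Under Grey's condition, $\int_0^1\d x/R(x)<\infty$. For $\delta>0$ the function $F_\delta(x)=\int_0^x\d y/R(y+\delta)$ belongs to $\mcr K$, and
\begin{equation}\label{Fdelta}
L_*F_\delta(x)=-\frac x{x+\delta}.
\end{equation}
\end{lemma}

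\begin{proof}
Put $M_k=\int(x+z)^{-k}U(\d z)$. Then $R'=M_2/M_1^2>0$, and $R''=2(M_2^2-M_1M_3)/M_1^3\le0$ by the Cauchy--Schwarz inequality. Since $\Phi(\lambda)\le C(1+\lambda)$, we have $R(0+)=0$. Next,
\[
\int_0^1\frac{\d x}{R(x)}=\int_0^\infty\frac{1-\e^{-\lambda}}{\phi_*(\lambda)}\d\lambda ,
\]
and Grey's condition implies $\phi_*\sim\phi$ at infinity. Finally $F_\delta'=U[1/(\cdot+\delta)]$, so \eqref{Fdelta} follows from \eqref{factor} and \eqref{resolvent}.
\end{proof}

\section{The extremal immigration rate}

In this section we show that, for a given bound on the mean rate, immigration by drift produces the largest expected population. The method is propagation of concavity, in the spirit of Hajek (1985).

Fix a modulus $r$ and put $r_*=r\wedge1$. Then $r(x)\le r_*(x)+C_1x$ for some constant $C_1$. Let $\chi$ be a smooth probability density supported in $[1,2]$, and for $0<\eps\le1$ put
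\[
r_\eps(x)=\eps+\int r_*(x+\eps y)\chi(y)\d y .
\]
This function is smooth, nondecreasing and concave, with bounded derivatives. It satisfies $r_*+\eps\le r_\eps\le2$ and decreases uniformly to $r_*$ as $\eps\downarrow0$.

Let $Z^\eps$ be the solution of \eqref{main} for the mechanism $\phi_*$, with $\beta=r_\eps$ and $q=0$. Its generator is $L_\eps F=L_*F+r_\eps F'$. Put
\[
a_\eps(t,x)=\E[Z^\eps_t\mid Z_0^\eps=x],\qquad a(t,x)=\lim_{\eps\downarrow0}a_\eps(t,x).
\]
The limit is decreasing by (2.C), and $a_\eps(t,x)\le x+2$ by \eqref{mean}.

\begin{lemma}\label{l:smooth}
Let $0<\eps\le1$ and $T,\eta>0$. There is $f\in C^{1,2}([0,T]\times[0,\infty))$, with $f'$ and $f''$ bounded, such that $f(0,x)=x$, $f(t,\cdot)\in\mcr K$ for every $t$, and
\[
|\partial_tf-L_\eps f|\le\eta,\qquad|f-a_\eps|\le\eta T .
\]
Consequently $a_\eps(t,\cdot)$ and $a(t,\cdot)$ are nondecreasing and concave.
\end{lemma}

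\begin{proof}
In this proof $Q_t,v_t,h_t,l_t$ refer to $\phi_*$. The measure $\mu_t(\d z)=h_t\delta_0(\d z)+l_t(z,\infty)\d z$ has Laplace transform $v_t(\lambda)/\lambda$ and mass $\e^{-t}$. So it is weakly continuous in $t$. As a function of $x$, the kernel $Q_t(x,\cdot)$ is the convolution semigroup of a subordinator with drift $h_t$ and L\'evy measure $l_t$. Hence, for $F\in\mcr K$ and $k=1,2$,
\begin{equation}\label{deriv}
(Q_tF)^{(k)}(x)=\iint F^{(k)}(y+z)\,Q_t(x,\d y)\,\mu_t^{*k}(\d z).
\end{equation}
Thus $Q_t$ preserves $\mcr K$ and does not increase the seminorm $[F]=\|F'\|+\|F''\|$. For $n\ge1$ let $SF(x)=F(x+r_\eps(x)/n)$. This operator also preserves $\mcr K$, and $[SF]\le(1+C_\eps/n)[F]$ with $C_\eps$ independent of $n$.

Consider the Markov process that moves according to $(Q_t)$ and, at rate $n$, jumps from its position $x$ to $x+r_\eps(x)/n$. Let $f(t,x)$ be its mean at time $t$ when it starts from $x$. Write $\iota(x)=x$. Conditioning on the times of the extra jumps gives
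\[
f(t,\cdot)=\sum_{k\ge0}\e^{-nt}\frac{(nt)^k}{k!}\int Q_{t\sigma_0}SQ_{t\sigma_1}\cdots SQ_{t\sigma_k}\iota\;\d\sigma ,
\]
where $\d\sigma$ is the uniform law on the simplex $\sigma_0+\dots+\sigma_k=1$. It follows that $f(t,\cdot)\in\mcr K$ and $[f(t,\cdot)]\le\e^{C_\eps t}$. By \eqref{deriv} and dominated convergence, $f$, $f'$ and $f''$ are jointly continuous.

By the Markov property and Dynkin's formula applied to $f(t,\cdot)$, the right derivative of $f$ in $t$ is $L_*f+n(Sf-f)$. This is jointly continuous, so $f\in C^{1,2}$. Taylor's formula gives $|n(Sf-f)-r_\eps f'|\le2\e^{C_\eps T}/n$, which is at most $\eta$ for large $n$. The bound on $f-a_\eps$ follows by applying \eqref{dynkin} to $f(t-s,Z^\eps_s)$.
\end{proof}

\begin{proposition}\label{p:compare}
Let $\xi$ be an immigration process for the mechanism $\phi$ with rates $(\rho,g)$. Let $0<\eps\le1$ and $C_2=C_1+|1-b|$.
\begin{enumerate}
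\item[(1)] If $\bar\rho(s)\le r(\xi_{s-})+\eps$ for all $s$, then $\E\xi_t\le\e^{C_2t}a_\eps(t,0)$.
\item[(2)] If $g=0$ and $\rho(s)\ge r_\eps(\xi_{s-})$ for all $s$, then $\E\xi_t\ge\e^{-C_2t}a_\eps(t,0)$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $F\in\mcr K$. In case (1), \eqref{concave} and \eqref{factor} show that, at $x=\xi_{s-}$,
\begin{align*}
&L_0F(x)+\rho(s)F'(x)+\int_0^\infty[F(x+z)-F(x)]g(s,z)\nu(\d z)\\
&\qquad\le L_0F(x)+\big(r_\eps(x)+C_1x\big)F'(x)\le L_\eps F(x)+C_2F(x).
\end{align*}
Take $f$ from Lemma~\ref{l:smooth} with $T=t$, and apply \eqref{dynkin} to $\e^{-C_2s}f(t-s,\xi_s)$. This gives
\[
\e^{-C_2t}\E\xi_t\le f(t,0)+\eta t\le a_\eps(t,0)+2\eta t .
\]
Now let $\eta\to0$. In case (2) we have $L_0F+\rho(s)F'\ge L_\eps F-C_2F$ at $\xi_{s-}$, and we argue in the same way with $\e^{C_2s}f(t-s,\xi_s)$.
\end{proof}

The extremal case of \eqref{main} is $X=0$, $q=0$, $\beta=r$, that is,
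\begin{equation}\label{extremal}
Y=I[r(Y_-)].
\end{equation}
Here (1.B) holds because $r$ is subadditive, and $Y=0$ is a solution.

\begin{proposition}\label{p:maximal}
Let $\beta_\eps=r_\eps+r-r_*$, and let $Y^\eps$ solve $Y^\eps=I[\beta_\eps(Y_-^\eps)]$. As $\eps\downarrow0$, the variables $Y^\eps_t$ decrease in $L^1$ to $Y_t$, where $Y$ solves \eqref{extremal} and $\E Y_t\ge\e^{-C_2t}a(t,0)$.
\end{proposition}

\begin{proof}
The functions $\beta_\eps=r_\eps+(r-1)^+$ are nondecreasing and Lipschitz, and they decrease uniformly to $r$. By (2.C), the processes $Y^\eps$ exist and are ordered. So along a sequence $\eps\downarrow0$ the rates $\beta_\eps(Y^\eps_{s-})$ decrease to a rate $\rho(s)$. Put $Y=I[\rho]$. By \eqref{mean}, $Y^\eps_t\to Y_t$ in $L^1$. Hence $\rho(s)=r(Y_{s-})$ a.s.\ for a.e.\ $s$, and $Y$ solves \eqref{extremal}. The lower bound follows from Proposition~\ref{p:compare}(2).
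\end{proof}

\section{Solutions of the stochastic equation}

In this section we show that \eqref{extremal} decides the admissibility of $r$.

\begin{theorem}\label{t:reduction}
The following are equivalent:
\begin{enumerate}
\item[(1)] $r$ is admissible for $\phi$;
\item[(2)] zero is the only solution of \eqref{extremal};
\item[(3)] $a(t,0)=0$ for all $t\ge0$.
\end{enumerate}
When they hold, the solution of \eqref{main} under {\rm(1.A)} and {\rm(1.B)} is a $(\mcr G_t)$-Markov process and solves the martingale problem for $L$.
\end{theorem}

\begin{proof}
Clearly (1) implies (2), and (2) implies (3) by Proposition~\ref{p:maximal}. Assume (3), and let $(\beta,q)$ satisfy (1.A) and (1.B). We measure the pair $(\beta(x),q(x,\cdot))$ in the norm $|\beta(x)|+\int|q(x,z)|z\nu(\d z)$.

\textit{Step 1.} Let $Y^1$ and $Y^2$ solve \eqref{main} for two sets of coefficients. Suppose that their uniform distances from $(\beta,q)$ add up to at most $\eps\in(0,1]$. Let $(\rho_i,g_i)$ be the rates of $Y^i$, and put
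\[
\xi=I[\rho_1\vee\rho_2,g_1\vee g_2]-I[\rho_1\wedge\rho_2,g_1\wedge g_2].
\]
Then $|Y^1-Y^2|\le\xi$. By (2.B) and (1.B), $\xi$ is an immigration process whose mean rate is at most $r(|Y^1_{s-}-Y^2_{s-}|)+\eps\le r(\xi_{s-})+\eps$. So Proposition~\ref{p:compare}(1) gives
\begin{equation}\label{stability}
\E|Y^1_t-Y^2_t|\le\e^{C_2t}a_\eps(t,0).
\end{equation}
If both processes solve the equation for $(\beta,q)$, we may let $\eps\to0$. This proves pathwise uniqueness.

\textit{Step 2.} Let $(\beta_n,q_n)$ be the linear interpolation of $(\beta,q)$ at the points $x=k/n$. It is Lipschitz and lies within $r(1/n)$ of $(\beta,q)$. Let $Y^n$ be the solution given by (2.C), with rates $(\rho_n,g_n)$. For large $n,k$ put $\eps=r(1/n)+r(1/k)$. By \eqref{stability} and Jensen's inequality,
\[
\E\int_0^t\Big[|\rho_n-\rho_k|+\int_0^\infty|g_n-g_k|z\nu(\d z)\Big]\d s\le\int_0^t\big[\eps+r\big(\e^{C_2s}a_\eps(s,0)\big)\big]\d s .
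\]
The right side tends to zero as $n,k\to\infty$. So $(\rho_n,g_n)$ converges in these seminorms to some rates $(\rho,g)$. Put $Y=X+I[\rho,g]$. By \eqref{mean}, $\E|Y^n_t-Y_t|\to0$ locally uniformly in $t$. By (1.B), the rates $(\rho_n,g_n)$ then also converge to $(\beta(Y_-),q(Y_-,\cdot))$. Hence $Y$ solves \eqref{main}, which proves (1). It solves the martingale problem by (2.A).

\textit{Step 3.} Let $(P^n_t)$ be the transition semigroup of $Y^n$, and let $P_t(x,\cdot)$ be the law of $Y_t$ when $X_0=x$. Let $F$ be bounded and Lipschitz. Then $P^n_tF$ is Lipschitz, as one sees by adding an independent CB-process to $X$ and using \eqref{mean} and Gronwall's inequality. By \eqref{stability}, $P^n_tF\to P_tF$ uniformly. We may therefore pass to the limit in $\E[F(Y^n_{s+t})\mid\mcr G_s]=P^n_tF(Y^n_s)$, which gives the Markov property.
\end{proof}

\section{The integral test}

In this section we decide when $a(\cdot,0)$ vanishes. The functions $p_0$ and $p_1$ solve the Volterra equations $p_0=1+Kp_0$ and $p_1=1/R+Kp_1$. Similar equations define the scale functions of level-dependent L\'evy processes in Czarna et al.\ (2019). We call a function on $(0,\infty)$ \textit{tame} if it is Borel and bounded on $[\delta,\infty)$ for each $\delta>0$.

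\begin{lemma}\label{l:series}
Suppose that $\phi'(\infty)=\infty$. Then the series \eqref{series} converge, and $p_0$ and $p_1$ are continuous and tame. Moreover, $K^nG\to0$ pointwise for every tame $G$.
\end{lemma}

\begin{proof}
Let $(\sigma_k)$ be the random walk with step distribution $U$. Then
\[
K^nG(x)=\E\Big[G(x+\sigma_n)\prod_{k=1}^nV(x+\sigma_k)\Big].
\]
Let $\tau$ be the number of $k\ge1$ with $\sigma_k<2$. Since $V(y)\le1/y$, the product is at most $2^{-n}(2/\delta)^\tau$ whenever $\delta\le x$ and $\delta\le2$. For every $\lambda>0$,
\[
\P(\tau\ge k)=\P(\sigma_k<2)\le\e^{2\lambda}\Phi(\lambda)^{-k}.
\]
As $\Phi(\infty)=\infty$, all exponential moments of $\tau$ are finite. The assertions follow by dominated convergence.
\end{proof}

\begin{lemma}\label{l:lyapunov}
Let $H$ be tame. Suppose that $G=UH$ is nonnegative and integrable on $(0,1)$, and that for some $C_3\ge0$,
\begin{equation}\label{lyap}
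r_*(x)G(x)-xH(x)\ge1-C_3x,\qquad x>0 .
\end{equation}
Then $a(\cdot,0)$ does not vanish identically.
\end{lemma}

\begin{proof}
Put $H_\delta(x)=\int H(x+\delta y)\chi(y)\d y$, and define $G_\delta$ in the same way. Both belong to $C^1_b[0,\infty)$, and $G_\delta=UH_\delta$. So $AG_\delta=-H_\delta$ by \eqref{resolvent}. Let
\[
\Psi(x)=\int_0^xG(y)\d y,\qquad\Psi_\delta(x)=\int_0^xG_\delta(y)\d y\le\Psi(x+2\delta).
\]
For $\bar x=x+\delta y$, concavity gives $r_\eps(x)\ge r_*(x)\ge xr_*(\bar x)/\bar x$. Hence
\[
L_\eps\Psi_\delta(x)\ge\int\frac x{\bar x}\big[r_*(\bar x)G(\bar x)-\bar xH(\bar x)\big]\chi(y)\d y\ge\frac x{x+2\delta}-C_3x .
\]
Start $Z^\eps$ from zero. Then $Z^\eps\ge I[\eps]$, so by Lemma~\ref{l:zero} it is strictly positive at almost all times. Apply \eqref{dynkin} to $\Psi_\delta(Z^\eps)$ and let $\delta\to0$. We obtain
\[
\E\Psi(Z^\eps_1)+C_3\int_0^1a_\eps(s,0)\d s\ge1 .
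\]
The function $\Psi$ is continuous, vanishes at zero and grows at most linearly. So $\Psi(x)\le1/2+Cx$. Letting $\eps\to0$ gives $Ca(1,0)+C_3\int_0^1a(s,0)\d s\ge1/2$.
\end{proof}

\begin{proposition}\label{p:test}
Suppose that $\phi'(\infty)=\infty$. Then $a(\cdot,0)$ vanishes identically if and only if $J(\phi,r)=\infty$.
\end{proposition}

\begin{proof}
If $J(\phi,r)<\infty$, put $G=\gamma p_0-p_1\ge0$. Then $G=UH$ with $H(x)=V(x)G(x)+\gamma-1/x$, and $r_*G-xH=1-\gamma x$. So Lemma~\ref{l:lyapunov} applies. Conversely, suppose that $a(t_0,0)>0$ for some $t_0$. We prove $J(\phi,r)<\infty$ in three steps.

\textit{Step 1.} Start $Z^\eps$ from zero. As $\eps\downarrow0$, the variables $Z^\eps_{t_0}$ decrease to a limit with mean $a(t_0,0)>0$. So there are $\delta,\theta>0$ such that $\P(Z^\eps_{t_0}\ge\delta)\ge\theta$ for all $\eps$. By the Markov property and Lemma~\ref{l:smooth},
\[
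a_\eps(t+s,0)=\E a_\eps(t,Z^\eps_s)\ge a_\eps(t,0).
\]
Thus $a(t,0)$ increases to some $\bar a\in(0,2]$ as $t\to\infty$. For $s=t_0$ the same identity gives, after letting $\eps\to0$,
\[
a(t+t_0,0)-a(t,0)\ge\theta\,[a(t,\delta)-a(t,0)].
\]
Integrating in $t$, we find
\begin{equation}\label{integrable}
\int_0^\infty[a(t,\delta)-a(t,0)]\d t\le2t_0/\theta .
\end{equation}
Let $G_T$ be the right derivative on $(0,\infty)$ of the concave function $\int_0^Ta(t,\cdot)\d t$. As $T\to\infty$, it increases to a nonnegative nonincreasing function $G$. By \eqref{integrable}, $G$ is integrable on $(0,\delta)$. In particular it is tame.

\textit{Step 2.} Fix $T$. Take $f$ from Lemma~\ref{l:smooth} with $\eta=\eps$, and put $G^\eps=\int_0^Tf'(t,\cdot)\d t\in C^1_b[0,\infty)$. Integrating the bound on $\partial_tf-L_\eps f$ over $[0,T]$ gives
\[
xAG^\eps(x)+r_\eps(x)G^\eps(x)=f(T,x)-x+\omega_\eps(x),\qquad|\omega_\eps|\le\eps T .
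\]
By \eqref{resolvent}, on $(0,\infty)$ we have
\[
G^\eps=1+U\big[(r_\eps G^\eps-f(T,\cdot)-\omega_\eps)/\iota\big],
\]
where $\iota(x)=x$. Let $\eps\to0$. Then $f\to a$ pointwise, so by concavity $G^\eps\to G_T$ outside a countable set. Also $f(t,x)\le x+2+T$ and, by \eqref{concave}, $G^\eps(x)\le T(x+2+T)/x$. By Fubini's theorem, $U$ maps functions that agree a.e.\ to functions that agree a.e. Dominated convergence therefore gives
\begin{equation}\label{GT}
G_T=1+KG_T-U[a(T,\cdot)/\iota]\qquad\text{a.e.}
\end{equation}

\textit{Step 3.} By \eqref{integrable}, there are $T_n\to\infty$ with $a(T_n,\delta)-a(T_n,0)\to0$. By concavity and monotonicity,
\[
0\le a(T_n,x)-a(T_n,0)\le(1\vee x/\delta)\,[a(T_n,\delta)-a(T_n,0)].
\]
Hence $U[a(T_n,\cdot)/\iota]\to\bar a/R$, and \eqref{GT} yields $G=1-\bar a/R+KG$ a.e. Iterating and using Lemma~\ref{l:series}, we get $G=p_0-\bar ap_1$ a.e. Since $G\ge0$ and $p_0,p_1$ are continuous, it follows that $\gamma\le1/\bar a$. Therefore $0\le\gamma p_0-p_1\le G/\bar a$ a.e., and $J(\phi,r)<\infty$.
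\end{proof}

\begin{theorem}\label{t:main}
Let $\phi$ be a branching mechanism and $r$ a modulus.
\begin{enumerate}
\item[(1)] If {\rm(1.C)} holds, then \eqref{main} has a pathwise unique solution whenever {\rm(1.A)} and {\rm(1.B)} hold. The solution is a $(\mcr G_t)$-Markov process and solves the martingale problem for $L$.
\item[(2)] If {\rm(1.C)} fails, then \eqref{main} has at least two solutions for $X=0$, $q=0$ and $\beta=r$.
\end{enumerate}
\end{theorem}

\begin{proof}
If $\phi'(\infty)=\infty$, combine Theorem~\ref{t:reduction} and Proposition~\ref{p:test}. Let $\phi'(\infty)<\infty$. Then (1) is Li's theorem, recalled in (2.C). For (2), suppose that $\int_{0+}\d x/r(x)<\infty$, and take $Y^\eps$ from Proposition~\ref{p:maximal}. On $[0,1]$ we have $h_t\ge\theta:=\e^{-|\phi'(\infty)|}$. Since $\beta_\eps\ge r+\eps$, it follows that
\[
Y^\eps_t\ge y(t):=\theta\int_0^t[r(Y^\eps_s)+\eps]\d s,\qquad t\le1 .
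\]
Thus $\d y/\d t\ge\theta[r(y)+\eps]$ a.e., and so $\int_0^{Y_1^\eps}\d x/r(x)\ge\theta$. Letting $\eps\to0$, we obtain a solution of \eqref{extremal} with $Y_1>0$.
\end{proof}

\begin{theorem}\label{t:critical}
Let $R$ be given by \eqref{R} and let $r$ be a modulus.
\begin{enumerate}
\item[(1)] If $r\le R$ near zero, then $r$ is admissible for $\phi$.
\item[(2)] If Grey's condition holds and $\liminf_{x\to0}r(x)/R(x)>1$, then $r$ is not admissible for $\phi$.
\end{enumerate}
\end{theorem}

\begin{proof}
(1) We have $r(x)\le R(x)+Cx$ for all $x$. Let $F_\delta$ be as in Lemma~\ref{l:R}. Since $R(x)F_\delta'(x)\le1_{\{x>0\}}$, the relations \eqref{concave}, \eqref{factor} and \eqref{Fdelta} give
\[
L_0F_\delta(x)+r(x)F'_\delta(x)\le\frac\delta{x+\delta}1_{\{x>0\}}+CF_\delta(x),
\]
with $C$ independent of $\delta$. Let $Y$ solve \eqref{extremal}. By \eqref{dynkin} and Gronwall's inequality, for $\delta\le1$,
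\[
\E F_1(Y_t)\le\E F_\delta(Y_t)\le\e^{Ct}\,\E\int_0^t\frac\delta{Y_s+\delta}1_{\{Y_s>0\}}\d s .
\]
The right side tends to zero with $\delta$. Hence $Y=0$, and Theorem~\ref{t:reduction} applies.

(2) Choose $\kappa>1$ such that $r_*\ge\kappa R$ near zero, and put $H(x)=1/((\kappa-1)x)$. Then $G=UH=1/((\kappa-1)R)$ is integrable on $(0,1)$ by Lemma~\ref{l:R}. The function $r_*G-xH=(r_*/R-1)/(\kappa-1)$ is bounded below, and it is at least $1$ near zero. So \eqref{lyap} holds for large $C_3$. Now apply Lemma~\ref{l:lyapunov} and Theorem~\ref{t:reduction}.
\end{proof}

We can now verify the first two examples. In Example~\ref{e:stable} we have $\Phi(\lambda)=1+\sigma\lambda^{\alpha-1}$. By \eqref{R}, $R(x)\ge\sigma x^{2-\alpha}/\Gamma(2-\alpha)$, and the two sides are equivalent as $x\to0$. The claim follows from Theorem~\ref{t:critical}.

In Example~\ref{e:diffusion} we have $\Phi(\lambda)\sim c\lambda$, which gives the asymptotics of $R$. A Dini modulus satisfies $r(x)\log(1/x)\le2\int_x^{\sqrt x}r(y)y^{-1}\d y\to0$, so it is admissible. If $m=0$, then $AG=cG'-G$, and the Volterra equations become first order differential equations. With $s(x)=\exp\{c^{-1}\int_x^1(V(y)-1)\d y\}$, their tame solutions are
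\[
p_0(x)=s(x)\int_x^\infty\frac{\d y}{cs(y)},\qquad p_1(x)=s(x)\int_x^\infty\frac{\d y}{cys(y)} .
\]
The ratio $p_1/p_0$ is decreasing and $1/s$ is bounded near zero. So $\gamma=\infty$ exactly when \eqref{feller} holds. Otherwise $\gamma=(p_1/p_0)(0+)$ and, on $(0,1)$,
\[
\gamma p_0(x)-p_1(x)=s(x)\int_0^x\Big(\frac1y-\gamma\Big)\frac{\d y}{cs(y)}\le Cs(x).
\]
Since $r(0+)=0$, we have $s(x)=O(x^{-1/2})$, and so $J(\phi,r)<\infty$.

\section{An equation without solutions}

In this section $\phi(\lambda)=\lambda^2$, $q=0$ and $X_0=1$. We show that if the rate \eqref{weier} admitted a solution, then an arbitrarily small shift of $N_0$ would change that solution appreciably. Disproving strong existence by perturbing the noise is an idea of Tsirelson (1997), and rapidly oscillating coefficients were used for this purpose by Barlow (1982). Chen (2015) obtained a related nonuniqueness result for super-Brownian motion with immigration.

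\begin{lemma}\label{l:bracket}
For any rates $\rho$ and $\tilde\rho$, the continuous semimartingales $X$, $I[\rho]$ and $I[\tilde\rho]$ satisfy
\[
\langle X,I[\rho]\rangle=0,\qquad\langle I[\rho],I[\tilde\rho]\rangle_t=2\int_0^tI_s[\rho\wedge\tilde\rho]\d s .
\]
\end{lemma}

\begin{proof}
The first identity follows from (2.A) by polarization. When $\rho\le\tilde\rho$, the second follows in the same way from (2.B). In general $I[\tilde\rho]-I[\rho\wedge\tilde\rho]=I[\rho\vee\tilde\rho]-I[\rho]$, and this process is orthogonal to $I[\rho]$ by the ordered case. Hence $\langle I[\rho],I[\tilde\rho]\rangle=\langle I[\rho],I[\rho\wedge\tilde\rho]\rangle$.
\end{proof}

Fix a smooth function $\psi$ with values in $[0,1]$, supported in $[1/4,4]$, with $\psi(1)=1$. Fix also a smooth function $\pi\ge0$ supported in $[-1,1]$ such that $\sum_{j\in\mathbb Z}\pi(y-j)=1$. For $j\ge1$ put $\pi_j(x)=\pi(\log_2\log_2(1/x)-j)$ on $(0,1)$, and $\pi_j=0$ elsewhere. Let $\delta_j=1/\lambda_{j+1}$. On the support of $\pi_j$ we have $\delta_j\le x\le1/\lambda_{j-1}\le1/2$. Moreover $\|\pi_j^{(k)}\|\le C\delta_j^{-k}$ for $k=1,2$.

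\begin{lemma}\label{l:oscillation}
Let $\zeta_0,\zeta_1,\zeta_2$ be nonnegative continuous semimartingales with drifts bounded by $D$. Suppose that they are mutually orthogonal and that $\d\langle\zeta_k\rangle_s=2\zeta_k(s)\d s$. Let $\mu_1,\mu_2\in\mathbb R$ with $\Lambda=(\mu_1^2+\mu_2^2)^{1/2}\ge1$. Then, for $t\le1$ and $j\ge1$,
\[
\Big|\E\int_0^t\psi(\zeta_0)\pi_j(\zeta_1+\zeta_2)\,\e^{\mathrm i\mu_1(\zeta_0+\zeta_1)+\mathrm i\mu_2(\zeta_0+\zeta_2)}\d s\Big|\le\frac C{\delta_j^3\Lambda},
\]
where $C$ depends only on $D$, $\psi$ and $\pi$.
\end{lemma}

\begin{proof}
For $z\in[0,\infty)^3$, let $e(z)$ be the exponential factor above, and put
\[
B(z)=z_0(\mu_1+\mu_2)^2+z_1\mu_1^2+z_2\mu_2^2 .
\]
Then $\sum_kz_k\partial_k^2e=-Be$. On the support of $\psi(z_0)\pi_j(z_1+z_2)$, both $z_0$ and $z_1\vee z_2$ are at least $\delta_j/2$. Hence $B\ge\delta_j\Lambda^2/6$ there. Also $B$ is linear with $|\nabla B|\le C\Lambda^2$. So the compactly supported function $H=\psi(z_0)\pi_j(z_1+z_2)/B$ satisfies
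\[
\|\nabla^kH\|\le C\delta_j^{-1-k}\Lambda^{-2},\qquad k=0,1,2 .
\]
By It\^o's formula, the drift of $(He)(\zeta)$ differs from $-\psi\pi_je$ by at most
\[
C\big(\Lambda\|H\|+\Lambda\|\nabla H\|+\|\nabla^2H\|\big)\le C\delta_j^{-3}\Lambda^{-1}.
\]
The boundary terms obey the same bound. Taking expectations completes the proof.
\end{proof}

\begin{theorem}\label{t:none}
Let $\beta$ be given by \eqref{weier}. If $\kappa\le1/6$, then \eqref{main} has a pathwise unique solution. If $\kappa>64$, it has no solution.
\end{theorem}

\begin{proof}
Condition (1.B) holds with $r(x)=\kappa\sum_k2^{-k}\min(2,\lambda_kx)$. Splitting the sum at $\lambda_k=x^{-1/2}$ gives $r(x)\le\kappa(\sqrt x+8/\log_2(1/x))$ for $0<x<1$. Since $R(x)\sim1/\log(1/x)$ and $8\log2<6$, the first assertion follows from Theorem~\ref{t:critical}. Now suppose that a solution $Y$ exists. We prove that $\kappa\le64$.

\textit{Step 1.} Let $\mcr E=\mcr F_\infty\vee\sigma(N_1)$. For $0<\eps\le1$, let $N_0^\eps$ be obtained from $N_0$ by deleting the atoms with $u\le\eps$ and replacing $u$ by $u-\eps$ in the others. Like $N_0$, it is independent of $\mcr E$, and it has the same law. So substituting $N_0^\eps$ for $N_0$ defines a law-preserving map $\Theta_\eps$ on the $\mcr G_\infty$-measurable random variables. This map preserves $\mcr G_t$-measurability.

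We claim that $\Theta_\eps\to\mathrm{id}$ strongly in $L^1$ as $\eps\to0$. Consider a bounded $\mcr E$-measurable variable times a bounded function of finitely many counts $N_0((s_1,s_2]\times(u_1,u_2]\times A)$ with $\mathbf N_0(A)<\infty$. It is unchanged by $\Theta_\eps$ with probability tending to one. Such variables span a dense subspace and $\Theta_\eps$ is an isometry, so the claim follows.

Put $\tilde Y=\Theta_\eps Y$. This continuous adapted process solves \eqref{main} with $N_0^\eps$ in place of $N_0$. In terms of $N_0$,
\[
Y=X+I[\rho],\qquad\tilde Y=X+I[\tilde\rho]-I[\eps],
\]
where $\rho=\beta(Y)$ and $\tilde\rho=\eps+\beta(\tilde Y)$. Write $\Delta=\beta(Y)-\beta(\tilde Y)$. By the claim, $\E\int_0^1|\Delta_s|\d s\to0$ as $\eps\to0$.

\textit{Step 2.} Define
\begin{gather*}
\zeta_0=X+I[\rho\wedge\tilde\rho]-I[\eps],\qquad
\zeta_1=I[\eps]+I[\rho]-I[\rho\wedge\tilde\rho],\\
\zeta_2=I[\tilde\rho]-I[\rho\wedge\tilde\rho].
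\end{gather*}
Then $Y=\zeta_0+\zeta_1$ and $\tilde Y=\zeta_0+\zeta_2$. The three processes are nonnegative because $\rho\wedge\tilde\rho\ge1\ge\eps$. By Lemma~\ref{l:bracket} they satisfy the hypotheses of Lemma~\ref{l:oscillation}, with $D$ independent of $\eps$.

The process $\xi=\zeta_1+\zeta_2$ starts from zero and has bracket $2\int\xi_s\d s$. Its drift $\eps+|\Delta-\eps|$ lies between $|\Delta|$ and $|\Delta|+2\eps$. Hence $\E\xi_t\to0$ for $t\le1$. Also $\xi\ge I[\eps]$, so $\xi_s>0$ for a.e.\ $s$ by Lemma~\ref{l:zero}.

By \eqref{factor} and \eqref{Fdelta}, $L_0F_\delta\ge-1$. Apply It\^o's formula to $F_\delta(\xi)$ and let $\delta\to0$. With the continuous concave function $F_0(x)=\int_0^x\d y/R(y)$, we obtain $\E\int_0^t|\Delta_s|R(\xi_s)^{-1}\d s\le t+F_0(\E\xi_t)$. Thus
\begin{equation}\label{upper}
\limsup_{\eps\to0}\E\int_0^t\frac{|\Delta_s|}{R(\xi_s)}\d s\le t,\qquad t\le1 .
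\end{equation}

\textit{Step 3.} Put $\Delta^k=\sin(\lambda_kY)-\sin(\lambda_k\tilde Y)$. For every $k$,
\[
|\Delta|\ge\frac12\Delta\Delta^k=\frac\kappa2\sum_{l\ge1}2^{-l}\Delta^l\Delta^k .
\]
By the product formulas for sines, $\Delta^l\Delta^k-1_{\{l=k\}}$ is a linear combination of terms $\cos(\mu_1Y+\mu_2\tilde Y)$ with $(\mu_1^2+\mu_2^2)^{1/2}\ge\lambda_k/2$. The absolute values of the coefficients add up to at most $4$. Take $k=j+3$, so that $\lambda_k=\delta_j^{-4}$. Lemma~\ref{l:oscillation} gives
\[
\E\int_0^t\psi(\zeta_0)\pi_j(\xi)|\Delta|\,\d s\ge\kappa2^{-j-4}\,\E\int_0^t\psi(\zeta_0)\pi_j(\xi)\d s-C\delta_j ,
\]
with $C$ independent of $j$ and $\eps$.

On the support of $\pi_j$ we have $\log_2(1/x)\ge2^{j-1}$, so $1/R(x)\ge2^{j-2}$ there once $j$ is large. Moreover $\sum_{j\ge n}\pi_j=1$ on $(0,1/\lambda_n]$. Multiply the last inequality by $2^{j-2}$ and sum over $j\ge n$. For large $n$ this yields
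\[
\E\int_0^t\frac{|\Delta_s|}{R(\xi_s)}\d s\ge\frac\kappa{64}\,\E\int_0^t\psi(\zeta_0(s))1_{\{0<\xi_s\le1/\lambda_n\}}\d s-C\sum_{j\ge n}2^j\delta_j .
\]
Recall that $\xi_s>0$ for a.e.\ $s$, that $\xi_s\to0$ in probability as $\eps\to0$, and that $|\zeta_0-Y|\le\xi$. Let $\eps\to0$ and then $n\to\infty$. By \eqref{upper},
\[
\frac\kappa{64}\,\E\int_0^t\psi(Y_s)\d s\le t .
\]
Dividing by $t$ and letting $t\to0$, we get $\kappa\le64$, since $\psi(Y_0)=1$.
\end{proof}

We have not tried to optimize the constants in Theorem~\ref{t:none}, and we have not proved an analogue of it for mechanisms with jumps.

\section*{References}

\begingroup\small
\setlength{\parindent}{-1.5em}\setlength{\leftskip}{1.5em}\setlength{\parskip}{2pt}

\hspace*{-1.5em}Barlow, M.T. (1982): One-dimensional stochastic differential equations with no strong solution. \textit{J. London Math. Soc.} (2) \textbf{26}, 335--347.

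Berestycki, J., D\"oring, L., Mytnik, L. and Zambotti, L. (2015): Hitting properties and non-uniqueness for SDEs driven by stable processes. \textit{Stochastic Process. Appl.} \textbf{125}, 918--940.

Chen, Y.-T. (2015): Pathwise nonuniqueness for the SPDEs of some super-Brownian motions with immigration. \textit{Ann. Probab.} \textbf{43}, 3359--3467.

Czarna, I., P\'erez, J.-L., Rolski, T. and Yamazaki, K. (2019): Fluctuation theory for level-dependent L\'evy risk processes. \textit{Stochastic Process. Appl.} \textbf{129}, 5406--5449.

Dawson, D.A. and Li, Z. (2003): Construction of immigration superprocesses with dependent spatial motion from one-dimensional excursions. \textit{Probab. Theory Related Fields} \textbf{127}, 37--61.

Feller, W. (1951): Diffusion processes in genetics. In: \textit{Proc. Second Berkeley Symp. Math. Statist. Probab.}, 227--246.

Feller, W. (1952): The parabolic differential equations and the associated semi-groups of transformations. \textit{Ann. of Math.} \textbf{55}, 468--519.

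Foucart, C. and Rebotier, F. (2026): Continuous-state branching processes with L\'evy--Khintchine drift-interaction: Laplace duality and Fellerian extensions. arXiv:2605.06488.

Fu, Z. and Li, Z. (2004): Measure-valued diffusions and stochastic equations with Poisson process. \textit{Osaka J. Math.} \textbf{41}, 727--744.

Grey, D.R. (1974): Asymptotic behaviour of continuous time, continuous state-space branching processes. \textit{J. Appl. Probab.} \textbf{11}, 669--677.

Hajek, B. (1985): Mean stochastic comparison of diffusions. \textit{Z. Wahrsch. Verw. Gebiete} \textbf{68}, 315--329.

Kawazu, K. and Watanabe, S. (1971): Branching processes with immigration and related limit theorems. \textit{Theory Probab. Appl.} \textbf{16}, 36--54.

Lamperti, J. (1967): The limit of a sequence of branching processes. \textit{Z. Wahrsch. Verw. Gebiete} \textbf{7}, 271--288.

Li, Z. (2011): \textit{Measure-Valued Branching Markov Processes}. Springer, Heidelberg.

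Li, Z. (2019): Sample paths of continuous-state branching processes with dependent immigration. \textit{Stoch. Models} \textbf{35}, 167--196. Numbering as in arXiv:1901.08800.

Pitman, J. and Yor, M. (1982): A decomposition of Bessel bridges. \textit{Z. Wahrsch. Verw. Gebiete} \textbf{59}, 425--457.

Tsirelson, B. (1997): Triple points: from non-Brownian filtrations to harmonic measures. \textit{Geom. Funct. Anal.} \textbf{7}, 1096--1142.

Zvonkin, A.K. (1974): A transformation of the phase space of a diffusion process that removes the drift. \textit{Math. USSR Sb.} \textbf{22}, 129--149.

\endgroup

\end{document}
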